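\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Resonance widths above a crossing]{An elementary proof of the width
formula for resonances above an energy-level crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fujii\'e, Martinez and Watanabe on the
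resonances of a $2\times2$ semiclassical Schr\"odinger system on the line, at
energies above a transversal crossing of a bonding and an anti-bonding level.
One explicit change of unknowns reduces the problem to two scalar estimates,
and the widths then come from a single stationary phase integral. No microlocal
analysis is used, and the interaction need not be elliptic.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a one dimensional model of molecular predissociation. Two
semiclassical Schr\"odinger operators $P_1$ and $P_2$ are coupled by an
interaction $hW$. The potential $V_1$ of the first has a well, the potential
$V_2$ of the second lets the particle escape, and their graphs cross
transversally. The coupling turns the eigenvalues of $P_1$ into resonances, and
the problem is to find their imaginary parts, or widths.

Fujii\'e, Martinez and Watanabe solved it near the crossing energy in
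\cite{FMW1,FMW2}, and above that energy in \cite{FMW3}. The proof in
\cite{FMW3} has two stages. First, four solutions of the system are built as
series of iterated integrals, and their Wronskian locates the resonances up to
$\cO(h^{7/6})$. Then the resonant state is followed through phase space, using
an analytic microlocal normal form at the crossing points and Maslov's method
at the turning points.

Assal, Fujii\'e and Higuchi \cite{AFH} replaced the normal form by exact local
solutions, and the Wronskian by a microlocal quantization condition. Louatron
\cite{Lo} extended this to interactions that vanish at the crossing, and
Higuchi, Louatron and Taira \cite{HLT} derived the local step from a matrix
normal form. These works also cover tangential crossings, which we do not
consider. Like \cite{FMW3}, they rest on a transfer matrix between microlocal
solutions at a crossing point.

Here we prove the theorem of \cite{FMW3} without constructing or connecting
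solutions of the system. Given a resonant state $(u_1,u_2)$, we set, up to
cut-offs,
\begin{equation}\label{idea}
v_1=u_1+hgWu_2,\qquad v_2=u_2-hgW^*u_1,\qquad
g=\frac{V_1-V_2}{(V_1-V_2)^2+h}.
\end{equation}
This reduces the size of the coupling from $h$ to $h^{3/2}$, provided that it
is measured in $L^1$ near the crossing. The substitution does not see the
turning points, since the crossing is away from them. Scalar resolvent
estimates then show that $u_1$ is very close to an eigenfunction of $P_1$. The
location of the resonances, their existence and their widths all follow from
this. Besides textbook analysis, we quote only the classical WKB theory of a
single equation, mainly at real energies (Proposition \ref{wkb}).

The ingredients have precedents. With $g=(V_1-V_2)^{-1}$, \eqref{idea} is the
usual first step of adiabatic decoupling, and Avron and Elgart \cite{AvEl}
solve the corresponding commutator equation approximately when there is no gap.
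Proposition \ref{nontrap} is a non-trapping estimate of a well known type (see,
e.g., \cite{NSZ}); we prove it by a variant of the pointwise energy method
found in \cite{DaSh}. A perturbation argument is also used to count the
resonances in \cite{AFH}. The flux identity \eqref{green} is the one used in
\cite{FMW3}. Computing a predissociation rate by stationary phase in an overlap
integral goes back to Landau (see \cite[\S 90]{LaLi}), and such integrals give
the transfer matrix of \cite{AFH}.

Section 2 contains the statement, and Section 3 the scalar estimates. In
Section 4 we apply \eqref{idea} and locate the resonances up to $\cO(h^2)$. We
compute the outgoing amplitude in Section 5, and the widths in Section 6.

\section{Assumptions and results}

With $D_x=-i\,d/dx$, let
$$
P=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad P_j=h^2D_x^2+V_j(x),
$$
where $W^*$ is the formal adjoint of $W$. We fix an energy $E_0>0$.

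\smallskip\noindent
{\bf Assumption (A1)} $V_1$ and $V_2$ are real on $\R$ and holomorphic in
$\cS=\{|\im x|<\delta_1(1+|\re x|^2)^{1/2}\}$, for some $\delta_1>0$.

\smallskip\noindent
{\bf Assumption (A2)} $V_j$ tends to a finite limit $V_j^\pm$ as
$\re x\to\pm\infty$ in $\cS$, with $V_1^-,V_1^+,V_2^->E_0>V_2^+$.

\smallskip\noindent
{\bf Assumption (A3)} For some $a<b<0<c$, the real zeros of $V_1-E_0$ are $a$
and $c$, the only real zero of $V_2-E_0$ is $b$, and $V_1'(a)<0$, $V_1'(c)>0$,
$V_2'(b)<0$.

\smallskip\noindent
{\bf Assumption (A4)} The only real $x$ with $V_1(x)=V_2(x)\le E_0$ is $x=0$.
There, $V_1(0)=V_2(0)=0$ and $V_1'(0)>0>V_2'(0)$.

\smallskip\noindent
{\bf Assumption (A5)} $W=r_0(x)+ir_1(x)hD_x$, with $r_0,r_1$ real on $\R$,
holomorphic and bounded in $\cS$.

\smallskip
Fix $\theta>0$ small. As in \cite{FMW3}, a number $E$ near $E_0$ belongs to the
set ${\rm Res}(P)$ of resonances if it is an eigenvalue of $P$ on the distorted
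line, that is, if $Pu=Eu$ has a solution $u\ne0$ that is square integrable on
$\R_-$ and on $e^{i\theta}\R_+$. We look for resonances in
$$
\cD_h(\delta_0,C_0):=[E_0-\delta_0,E_0+\delta_0]-i[0,C_0h].
$$

For real $E$ near $E_0$, let $a(E)$, $b(E)$, $c(E)$ be the turning points close
to $a$, $b$, $c$. Put $\gamma:=V_1'(0)-V_2'(0)$ and
\begin{gather*}
\cA(E):=\int_{a(E)}^{c(E)}\sqrt{E-V_1}\,dx,\qquad
\cB(E):=\int_{b(E)}^0\sqrt{E-V_2}\,dx+\int_0^{c(E)}\sqrt{E-V_1}\,dx,\\
T(E):=r_0(0)E^{-\frac14}\sin\Big(\frac{\cB(E)}h+\frac\pi4\Big)
+r_1(0)E^{\frac14}\cos\Big(\frac{\cB(E)}h+\frac\pi4\Big).
\end{gather*}
Since $\cA'(E)=\frac12\int_{a(E)}^{c(E)}(E-V_1)^{-1/2}dx>0$, the equation
$\cA(e_k)=(k+\frac12)\pi h$, $k\in\Z$, defines points $e_k=e_k(h)$ near $E_0$.

\begin{theorem}[Fujii\'e, Martinez, Watanabe]\label{main}
Assume {\rm (A1)--(A5)}. There is $\delta_0>0$ such that, for every $C_0>0$ and
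all sufficiently small $h>0$,
$$
{\rm Res}(P)\cap\cD_h(\delta_0,C_0)=\{E_k(h)\}_k\cap\cD_h(\delta_0,C_0).
$$
Here $k$ runs over the integers with $|e_k-E_0|\le2\delta_0$ and, uniformly in
$k$,
\begin{align}
\re E_k(h)&=e_k+\cO(h^2),\label{reE}\\
\im E_k(h)&=-\frac{\pi\,T(e_k)^2}{\gamma\cA'(e_k)}\,h^2+\cO(h^{7/3}).\label{imE}
\end{align}
\end{theorem}

\begin{remark}
In \cite{FMW3} it is also assumed that $(r_0(0),r_1(0))\ne(0,0)$. We do not
need this. Moreover, the remainder in \eqref{imE} can be improved to
$\cO(h^{5/2}\log\frac1h)$: see Remark \ref{better}.
\end{remark}

\section{Background}

Let $\Delta:=V_1-V_2$. By (A3)--(A4), its only zero in $[a,+\infty)$ is $0$,
and $\Delta'(0)=\gamma>0$. We fix $\eta>0$ such that $\Delta\neq0$ on
$[a-3\eta,a]$, $V_2'<0$ on $[b-3\eta,b+\eta]$, and
$J:=[-\eta,\eta]\subset(b+\eta,c)$. For $R>c+3\eta$, we set
\begin{gather*}
\Lambda:=(-\infty,R]\cup(R+e^{i\theta}\R_+),\qquad
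K_1:=[a-\eta,c+\eta],\qquad K_2:=[b-\eta,R],\\
F_1:=\Lambda\setminus(a-2\eta,c+2\eta),\qquad F_2:=(-\infty,b-2\eta].
\end{gather*}
On $\Lambda$ we write $dx=\tau|dx|$, with $\tau\in\{1,e^{i\theta}\}$. A prime
means $d/dx$, and $\|\cdot\|$ is the norm of $L^2(\Lambda,|dx|)$. The space
$H^2(\Lambda)$ consists of the $v$ with $v,v'$ locally absolutely continuous
and $v,v',v''\in L^2$.

The coefficients of the system are bounded on the half-strip
$[0,R]+e^{i\theta}\R_+$. Hence a solution that is $L^2$ on one of its two long
sides is $H^2$ there, and also on the other one by Gronwall's lemma. So the
resonances are the eigenvalues of $P$ on $L^2(\Lambda)^2$, with domain
$H^2(\Lambda)^2$.

Let $\omega_1:=1$ and $\omega_2:=ie^{-i\theta/2}$, so that
$\re(\omega_j\bar\tau)>0$. By (A2)--(A3) we can fix $R$ large, and then
$\delta_0$ small, so that for $|E-E_0|\le4\delta_0$ the functions
\begin{equation}\label{signs}
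\begin{aligned}
&\re\big(\omega_j\tau(V_j-E)\big)\ \text{on }\Lambda\setminus K_j,&\qquad
&\im\big(\tau\sqrt{E-V_2}\big)\ \text{on }\Lambda\setminus\R,\\
&\re E-V_1\ \text{on }J,&&\re E-V_2\ \text{on }[b+\eta,R],
\end{aligned}
\end{equation}
and $V_1-\re E$ on $\R\setminus K_1$, have a positive lower bound. From now on,
$$
E\in\Omega:=[E_0-3\delta_0,E_0+3\delta_0]+i[-C_0h,C_0h].
$$
The constants in $\cO$, $\lesssim$ and $\asymp$ may depend on $C_0$, but not on
$E$ or on $h$, which is small. We put $|v|_h:=(|v|^2+|hv'|^2)^{1/2}$, write
$\|v\|_{H^1(I)}$ for the $L^2(I)$-norm of $|v|_h$, and define
$$
\|v\|_X:=\|v\|_{H^1(\Lambda)}+\sup_J|v|_h,\qquad
\|f\|_Y:=\|f\|_{L^2(\Lambda\setminus J)}+\|f\|_{L^1(J)}.
$$
Thus $\int_\Lambda|f|\,|v|_h\,|dx|\le\|f\|_Y\|v\|_X$.

\subsection{Scalar WKB asymptotics}

For real $\lambda$ near $E_0$, set $p_j:=\sqrt{\lambda-V_j}$ and
$$
\vartheta_1(x):=\frac1h\int_x^{c(\lambda)}p_1\,dt-\frac\pi4,\qquad
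\vartheta_2(x):=\frac1h\int_{b(\lambda)}^xp_2\,dt-\frac\pi4 .
$$

\begin{proposition}\label{wkb}
The following holds uniformly for energies in a fixed real neighbourhood of
$E_0$.

{\rm (i)} The spectrum of $P_1$ on $L^2(\R)$ consists of simple eigenvalues
$\lambda_k=e_k+\cO(h^2)$, one for each $k$.

{\rm (ii)} If $\lambda=\lambda_k$, a real normalized eigenfunction $\phi$
satisfies, on $J$,
$$
\phi=n\,p_1^{-1/2}\cos\vartheta_1+\cO(h),\qquad
h\phi'=n\,p_1^{1/2}\sin\vartheta_1+\cO(h),
$$
where $n$ is a real constant with $n^2=\cA'(\lambda)^{-1}+\cO(h^{1/3})$.

{\rm (iii)} The equation $(P_2-\lambda)\psi=0$ has a real solution with
$\|\psi\|_{L^2(-\infty,R)}=\cO(1)$ and, on $[-\eta,R]$,
$$
\psi=p_2^{-1/2}\cos\vartheta_2+\cO(h),\qquad
h\psi'=-p_2^{1/2}\sin\vartheta_2+\cO(h).
$$
\end{proposition}

These are the Bohr--Sommerfeld rule and the connection formula at a simple
turning point \cite[Chapter 11]{Ol}. For (i) and (ii), see
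\cite[Theorems 4.1 and 4.4]{Ya}. For (iii), apply
\cite[Theorem 2.5, Corollaries 2.6 and 2.9]{Ya} to a single-well potential
equal to $V_2$ on $(-\infty,R+1]$. The condition at infinity of \cite{Ya} holds
because $|V_j'|^2+|V_j''|=\cO(x^{-2})$ by Cauchy's estimates. We decrease
$\delta_0$ so that the neighbourhood contains $[E_0-4\delta_0,E_0+4\delta_0]$.

\subsection{A priori estimates}

In the next two lemmas, $v\in H^2(\Lambda)$ and $f:=(P_j-E)v$. For $j=1$, the
statements and proofs remain valid with $\R$ in place of $\Lambda$. The
Wronskian $\cW(y,v):=h(yv'-y'v)$ satisfies
\begin{equation}\label{wr}
h\,\cW(y,v)'=v\,(P_j-E)y-y\,(P_j-E)v .
\end{equation}

\begin{lemma}\label{osc}
Let $L$ be an interval, $J\subset L\subset[b-\eta,R]$, on which $\re E-V_j$ is
larger than a fixed positive constant. Then
\begin{equation}\label{supinf}
\sup_L|v|_h\lesssim\inf_L|v|_h+h^{-1}\|f\|_Y .
\end{equation}
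If $j=2$ and $R\in L$, then at every $x\in L$,
\begin{equation}\label{out}
\big|hv'-i\sqrt{\re E-V_2}\,v\big|\lesssim
h|v(x)|+h\|v\|+h^{-1}\|\one_{\Lambda_x}f\|_Y ,
\end{equation}
where $\Lambda_x$ is the part of $\Lambda$ to the right of $x$.
\end{lemma}

\begin{proof}
Let $p:=\sqrt{E-V_j}$ and $y_\pm:=p^{-1/2}\exp(\pm\frac ih\int_0^xp\,dt)$. Then
$(P_j-E)y_\pm=-h^2p^{1/2}(p^{-1/2})''y_\pm$, so that
$$
\cW(y_\pm,v)=y_\pm\big(hv'\mp ipv+\cO(h)v\big),\qquad
|\cW(y_\pm,v)'|\lesssim|y_\pm|\big(h|v|+h^{-1}|f|\big).
$$
On $L$ we have $p=\sqrt{\re E-V_j}+\cO(h)$. Hence $|y_\pm|\asymp1$ and
$|v|_h\asymp|\cW(y_+,v)|+|\cW(y_-,v)|$ there. Integrating between two points of
$L$ and absorbing the term $h\sup_L|v|$, we get \eqref{supinf}.

If $j=2$ and $R\in L$, the two formulas hold on all of $\Lambda_x$. By
\eqref{signs}, $y_+$ decays exponentially on the complex ray, so it is bounded
in $L^2(\Lambda_x)\cap L^\infty(\Lambda_x)$ and $\cW(y_+,v)\to0$ at infinity.
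Integrating over $\Lambda_x$ gives \eqref{out}.
\end{proof}

\begin{lemma}\label{ell}
One has
\begin{align}
\|v\|_{H^1(F_j)}&\lesssim h\|v\|_X+\|f\|_Y,\label{forb}\\
\|v\|_X&\lesssim\|v\|_{L^2(K_j)}+h^{-1}\|f\|_Y.\label{XL2}
\end{align}
\end{lemma}

\begin{proof}
An integration by parts gives
$$
\int_\Lambda\bar v\,(P_j-E)v\,dx
=\int_\Lambda\big(\bar\tau|hv'|^2+\tau(V_j-E)|v|^2\big)|dx| .
$$
So by \eqref{signs}, if the constant $C_1$ is large enough,
\begin{equation}\label{coer}
\|v\|_{H^1(\Lambda)}^2\lesssim
\re\Big(\omega_j\int_\Lambda\bar v\,(P_j-E+C_1\one_{K_j})v\,dx\Big).
\end{equation}
To get \eqref{forb}, apply this to $\zeta v$, where $\zeta=0$ on $K_j$,
$\zeta=1$ on $F_j$, and $\zeta'\in C_0^\infty(-\infty,R)$. Applied to $v$
itself, and combined with \eqref{supinf} for $L=J$, it gives
$$
\|v\|_X\lesssim\|v\|_{L^2(K_j)}+(\|f\|_Y\|v\|_X)^{1/2}+h^{-1}\|f\|_Y,
$$
which implies \eqref{XL2}.
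\end{proof}

\subsection{Resolvent estimates}

\begin{proposition}\label{well}
Let $\lambda=\lambda_k$ be an eigenvalue of $P_1$ closest to $E$, and $\phi$
its eigenfunction. Then $\|\phi\|_X\asymp1$, and for $v\in H^2(\R)$ and
$\alpha:=\int_\R\phi v\,dx$,
$$
\|v-\alpha\phi\|_X\lesssim h^{-1}\|(P_1-E)v\|_Y ,
$$
the norms being taken on $\R$.
\end{proposition}

\begin{proof}
The gaps between the $\lambda_k$ are of order $h$. So $E-\lambda=\cO(h)$, and
the rest of the spectrum is at distance $\gtrsim h$ from $E$. By \eqref{XL2},
$\|\phi\|_X\asymp1$. Let $f:=(P_1-E)v$ and $w:=v-\alpha\phi$. Then
$(P_1-E)w=f-(\int\phi f\,dx)\phi$ has $Y$-norm $\lesssim\|f\|_Y$. As
$\bar w\perp\phi$, we can solve $(P_1-E)z=\bar w$ with
$\|z\|\lesssim h^{-1}\|w\|$, and then $\|z\|_X\lesssim h^{-1}\|w\|$ by
\eqref{XL2}. Therefore
$$
\|w\|^2=\int_\R z\,(P_1-E)w\,dx\lesssim h^{-1}\|f\|_Y\|w\| ,
$$
and we conclude by applying \eqref{XL2} to $w$.
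\end{proof}

\begin{proposition}\label{nontrap}
For $v\in H^2(\Lambda)$, one has $\|v\|_X\lesssim h^{-1}\|(P_2-E)v\|_Y$.
\end{proposition}

\begin{proof}
Put $f:=(P_2-E)v$, $N:=\|v\|_X$ and $M:=h^{-1}\|f\|_Y$. On the real axis, write
$E-V_2=q+ih\sigma$, with $q$ and $\sigma$ real and $|\sigma|\le C_0$. Let
$2\kappa>0$ be the minimum of $q'$ on $[b-3\eta,b+\eta]$. Fix $\rho>0$,
independent of $E$ and $h$, such that $2C_0\rho\le\kappa$ and $q>\rho^2$ on
$[b+\eta,R]$. Define $x_1<x_2$ in $(b-\eta,b+\eta)$ by $q(x_1)=\rho^2/2$ and
$q(x_2)=\rho^2$. Lemma \ref{osc} gives
\begin{equation}\label{out2}
|hv'-i\sqrt q\,v|\lesssim hN+M\quad\text{on }[x_1,R].
\end{equation}

Consider the energy $\mathcal E:=|hv'|^2+q|v|^2$ and the current
$\mathcal J:=\im(\bar v\,hv')$. Since $h^2v''=-(q+ih\sigma)v-f$, we have
$\mathcal E'=q'|v|^2-2\sigma\mathcal J$ and $\mathcal J'=-\sigma|v|^2$, both up
to $\cO(h^{-1}|f|\,|v|_h)$. So, up to the same error, the function
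$$
m:=\mathcal E-2\big(\rho+\sigma(x_2-x)\big)\mathcal J
$$
satisfies
$$
m'=\big(q'+2\sigma\rho+2\sigma^2(x_2-x)\big)|v|^2\ge\kappa|v|^2
\quad\text{on }[b-3\eta,x_2].
$$
By \eqref{out2}, $m(x_2)=|hv'-i\rho v|^2(x_2)\lesssim(hN+M)^2$. By
\eqref{forb}, $|m|$ obeys the same bound at some point of $[b-3\eta,b-2\eta]$.
Integrating from that point to $x_2$, we obtain
$$
\|v\|_{L^2(b-\eta,x_2)}\lesssim Q:=hN+M+\sqrt{MN}.
$$
With \eqref{out2}, this gives $\inf_{[x_1,x_2]}|v|_h\lesssim Q$, and then
$\sup_{[x_1,R]}|v|_h\lesssim Q$ by \eqref{supinf}. Hence
$\|v\|_{L^2(K_2)}\lesssim Q$. Now \eqref{XL2} gives $N\lesssim Q$, that is,
$N\lesssim M$.
\end{proof}

\section{Existence and location of resonances}

We write $\ell:=\log\frac1h$. The following proposition is the main step.

\begin{proposition}\label{state}
Let $E\in\Omega$ be an eigenvalue of $P$ on $\Lambda$, with eigenfunction
$u=(u_1,u_2)$, and let $\lambda$, $\phi$ be as in Proposition \ref{well}. After
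multiplying $u$ by a constant, one has
\begin{gather}
\|u_1\|_{H^1(F_1)}\lesssim h,\qquad\|u_2\|_X\lesssim h^{1/2},\label{small}\\
\|u_1-\phi\|_{H^1(-\infty,R)}+\sup_J|u_1-\phi|_h\lesssim h\ell,\label{close}\\
E=\lambda+\cO(h^2).\label{loc}
\end{gather}
The same holds with $tW$ in place of $W$, uniformly for $t\in[0,1]$.
\end{proposition}

\begin{proof}
We will use only upper bounds on $r_0$, $r_1$ and their derivatives, which
accounts for the last assertion.

\smallskip
{\it Step 1: the change of unknowns.} Fix
$\chi\in C_0^\infty(a-3\eta,c+3\eta)$, real and equal to $1$ on
$[a-2\eta,c+2\eta]$, and set
$$
g:=\frac{\chi\Delta}{\Delta^2+h},\qquad v_1:=\chi u_1+hgWu_2,\qquad
v_2:=u_2-hgW^*u_1 .
$$
From $Pu=Eu$ and $P_1-P_2=\Delta$ we get the identities
\begin{align*}
(P_1-E)v_1&=[P_1,\chi]u_1-h^2gWW^*u_1\\
&\qquad-h(\chi-\Delta g)Wu_2+h[P_2,gW]u_2,\\
(P_2-E)v_2&=-h(1-\chi)W^*u_1+h^2gW^*Wu_2\\
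&\qquad-h(\chi-\Delta g)W^*u_1-h[P_1,gW^*]u_1 .
\end{align*}
Let $\nu(x):=|x|+\sqrt h$. On the support of $\chi$ we have
$|\Delta|\asymp|x|$, so
\begin{equation}\label{g}
|\chi-\Delta g|\lesssim h\nu^{-2},\qquad|g|\lesssim\nu^{-1},\qquad
|g|+|g'|+h|g''|\lesssim\nu^{-2}.
\end{equation}
Put $U_1:=|u_1|_h+h|u_2|_h$ and $U_2:=|u_2|_h+h|u_1|_h$. By the system,
$|h^2u_j''|\lesssim U_j$. For $A=W$ or $W^*$,
$$
[P_j,gA]=-h(2g'h\partial_x+hg'')A+g[P_j,A],
$$
and $h^{-1}[P_j,A]$ is a polynomial of degree at most two in $h\partial_x$ with
locally bounded coefficients. Thus the identities become
\begin{align}
(P_1-E)v_1&=[P_1,\chi]u_1-h^2gWW^*u_1+\cO(h^2\nu^{-2}U_2),\label{eq1}\\
(P_2-E)v_2&=-h(1-\chi)W^*u_1+\cO(h^2\nu^{-1}U_2+h^2\nu^{-2}U_1).\label{eq2}
\end{align}
We also have, by \eqref{g},
\begin{equation}\label{uv}
|v_1-\chi u_1|_h\lesssim h^{1/2}U_2,\qquad|v_2-u_2|_h\lesssim h^{1/2}U_1 ,
\end{equation}
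and, integrating $\nu^{-1}$ and $\nu^{-2}$ over $J$,
\begin{equation}\label{gain}
\big\|\nu^{-1}|w|_h\big\|_Y\lesssim\ell\,\|w\|_X,\qquad
\big\|\nu^{-2}|w|_h\big\|_Y\lesssim h^{-1/2}\|w\|_X .
\end{equation}

\smallskip
{\it Step 2: the resonant state.} Normalize $u$ by $\|u_1\|_X+\|u_2\|_X=1$.
Then \eqref{forb} gives $\|u_1\|_{H^1(F_1)}\lesssim h$, so the first terms on
the right of \eqref{eq1} and \eqref{eq2} are $\cO(h^2)$ in $Y$. By \eqref{eq2}
and \eqref{gain}, $\|(P_2-E)v_2\|_Y\lesssim h^{3/2}$. Proposition \ref{nontrap}
and \eqref{uv} then give $\|u_2\|_X\lesssim h^{1/2}$, and \eqref{small} is
proved.

Inserting \eqref{small} into \eqref{uv} and \eqref{eq1}, we find
$\|v_1-u_1\|_X\lesssim h$ and
\begin{equation}\label{eq3}
(P_1-E)v_1=-h^2gWW^*u_1+\cO(h^2)=\cO(h^2\ell)\quad\text{in }Y.
\end{equation}
Since $v_1$ has compact support in $(-\infty,R)$, Proposition \ref{well}
applies and gives $\|v_1-\alpha\phi\|_X\lesssim h\ell$, with
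$\alpha=\int\phi v_1\,dx$. As $\|v_1\|_X=1+\cO(h^{1/2})$, we have
$|\alpha|\asymp1$. Dividing $u$ by $\alpha$, we obtain \eqref{close}.

\smallskip
{\it Step 3: the eigenvalue.} We now have $\int\phi v_1\,dx=1$. Integrate
\eqref{eq3} against $\phi$. Since $g$ is bounded outside $J$,
$$
E-\lambda=h^2\int_Jg\,\phi\,WW^*u_1\,dx+\cO(h^2).
$$
On $J$, the system, \eqref{close} and $E-\lambda=\cO(h)$ give
$$
WW^*u_1=r_0^2u_1-r_1^2h^2u_1''+\cO(h)=(r_0^2+r_1^2p_1^2)\phi+\cO(h\ell).
$$
By Proposition \ref{wkb}(ii), the integral is therefore
$\int_Jg\mu\,(1+\cos2\vartheta_1)\,dx+\cO(h\ell^2)$, where
$\mu:=n^2(r_0^2+r_1^2p_1^2)/(2p_1)$ is bounded in $C^1(J)$. One integration by
parts and \eqref{g} show that the term with $\cos2\vartheta_1$ is
$\cO(h^{1/2})$. For the other term, write $g=G(\Delta)$, where
$G(s):=s/(s^2+h)$ is odd and $|G'(s)|\le s^{-2}$. As
$\Delta=\gamma x+\cO(x^2)$, we get $g\mu=\mu(0)G(\gamma x)+\cO(1)$ on $J$. The
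odd term integrates to zero, and \eqref{loc} follows.
\end{proof}

\begin{proposition}\label{exist}
If $|e_k-E_0|\le2\delta_0$, the disc $B_k:=\{|E-e_k|\le h^{3/2}\}$ contains
exactly one resonance $E_k(h)$, and $E_k(h)=e_k+\cO(h^2)$. Every resonance in
$\cD_h(\delta_0,C_0)$ is one of these.
\end{proposition}

\begin{proof}
By \eqref{loc}, it suffices to count the eigenvalues in $B_k\subset\Omega$. Let
$P(t)$ be the operator on $\Lambda$ with interaction $tW$, $0\le t\le1$. By
\eqref{coer} and the Lax--Milgram lemma, $P_j-E+C_1\one_{K_j}$ is bijective
from $H^2(\Lambda)$ to $L^2(\Lambda)$, and its inverse is $\cO(1)$ from $L^2$
to $H^1$. The coupling is $\cO(h)$ from $H^1$ to $L^2$, and $\one_{K_j}$ is
compact from $H^2$ to $L^2$. So $P(t)-E$ is Fredholm of index $0$. By
\eqref{loc} it is injective, hence invertible, for $E\in\partial B_k$. The
Riesz projection of $P(t)$ for $B_k$ is thus continuous in $t$, and its rank is
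constant.

We check that the rank is $1$ at $t=0$. By Proposition \ref{nontrap}, $P_2$
does not contribute. For fixed $h$, the Liouville--Green theorem
\cite[Chapter 6, \S11]{Ol} gives a solution of $(P_1-E)y=0$ that is asymptotic
to $(V_1-E)^{-1/4}\exp(-\frac1h\int_R^x\sqrt{V_1-E}\,dt)$ at infinity in the
sector $0\le\arg(x-R)\le\theta$. It decays exponentially, and it spans the
$L^2$ solutions on each side of the sector, since two such solutions have zero
Wronskian. So $P_1$ has the same eigenfunctions on $\Lambda$ as on $\R$, and
$\lambda_k$ is its only eigenvalue in $B_k$. Finally,
$\int_\Lambda\phi^2dx=1$ by Cauchy's theorem, while
$\int_\Lambda\phi\,(P_1-\lambda_k)w\,dx=0$ for all $w\in H^2(\Lambda)$. Hence
there is no Jordan chain.
\end{proof}

\section{The outgoing amplitude}

From now on $E=E_k(h)$ and $\lambda=\lambda_k$, and $u$ is normalized as in
Proposition \ref{state}. By \eqref{small}, we can choose $x_0\in[c+3\eta,R]$ at
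which the first two of the relations
\begin{equation}\label{x0}
|u_1|_h=\cO(h),\qquad u_2=\cO(h^{1/2}),\qquad hu_2'=ip_2u_2+\cO(h)
\end{equation}
hold. The third then follows from \eqref{out}, because
$(P_2-E)u_2=-hW^*u_1$ is $\cO(h^2)$ in $L^2(\Lambda_{x_0})$.

\begin{proposition}\label{ampl}
One has
$$
p_2(x_0)\,|u_2(x_0)|^2=\frac{\pi n^2}{\gamma}\,T(\lambda)^2\,h+\cO(h^{3/2}\ell).
$$
\end{proposition}

\begin{proof}
Let $\psi$ be as in Proposition \ref{wkb}(iii). At $x_0$, \eqref{x0} gives
$$
\cW(\psi,u_2)=ie^{-i\vartheta_2}p_2^{1/2}u_2+\cO(h).
$$
On the other hand, $\cW(\psi,u_2)$ vanishes at $-\infty$, and by \eqref{wr} its
derivative is $\psi W^*u_1-h^{-1}(E-\lambda)\psi u_2$. Integrating and using
\eqref{small}--\eqref{loc}, we obtain
\begin{equation}\label{overlap}
p_2(x_0)^{1/2}|u_2(x_0)|=|I|+\cO(h\ell),\qquad I:=\int\chi\,\psi\,W^*\phi\,dx .
\end{equation}

We first localize $I$ near the crossing. Let $\chi_0\in C_0^\infty(-\eta,\eta)$
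be real and equal to $1$ near $0$. The function $g_0:=(\chi-\chi_0)/\Delta$ is
smooth, compactly supported and independent of $h$. Since
$\int\psi\,(P_2-\lambda)(g_0W^*\phi)\,dx=0$ and $P_2=P_1-\Delta$,
$$
\int(\chi-\chi_0)\,\psi\,W^*\phi\,dx=\int\psi\,[P_1,g_0W^*]\phi\,dx=\cO(h).
$$
On $J$, Proposition \ref{wkb}(ii) gives
$W^*\phi=n\,p_1^{-1/2}\re\big((r_0+ir_1p_1)e^{i\vartheta_1}\big)+\cO(h)$. Hence
$$
I=\frac n2\re\int\chi_0\,\frac{r_0+ir_1p_1}{\sqrt{p_1p_2}}
\Big(e^{i(\vartheta_1+\vartheta_2)}+e^{i(\vartheta_1-\vartheta_2)}\Big)dx+\cO(h).
$$
The second exponential contributes $\cO(h)$, since
$h(\vartheta_1-\vartheta_2)'=-p_1-p_2$ does not vanish. The phase
$h(\vartheta_1+\vartheta_2)$ has derivative $p_2-p_1=\Delta/(p_1+p_2)$. Its
only critical point is $0$, where its value is $\cB(\lambda)-\pi h/2$ and its
second derivative is $\gamma/(2\sqrt\lambda)$. By the stationary phase formula,
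\begin{align*}
I&=n\sqrt{\frac{\pi h}\gamma}\,
\re\Big[\big(r_0(0)\lambda^{-\frac14}+ir_1(0)\lambda^{\frac14}\big)
e^{i(\cB(\lambda)/h-\pi/4)}\Big]+\cO(h)\\
&=n\sqrt{\frac{\pi h}\gamma}\;T(\lambda)+\cO(h).
\end{align*}
It remains to square \eqref{overlap}.
\end{proof}

\section{Precise asymptotics of resonances}

Proposition \ref{exist} contains all of Theorem \ref{main} except \eqref{imE}.
Take the imaginary part of $\int_{-\infty}^{x_0}\bar u\cdot(P-E)u\,dx=0$ and
integrate by parts. This gives
\begin{equation}\label{green}
(\im E)\,\|u\|^2_{L^2(-\infty,x_0)}
=-h^2\im\big(\bar u_1u_1'+\bar u_2u_2'-r_1\bar u_1u_2\big)(x_0).
\end{equation}
By \eqref{small}--\eqref{close}, the squared norm is $1+\cO(h\ell)$. By
\eqref{x0}, the right-hand side is $-h\,p_2(x_0)|u_2(x_0)|^2+\cO(h^{5/2})$. So
Proposition \ref{ampl} yields
\begin{equation}\label{final}
\im E_k(h)=-\frac{\pi n^2}\gamma\,T(\lambda_k)^2\,h^2+\cO(h^{5/2}\ell).
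\end{equation}
Since $\lambda_k=e_k+\cO(h^2)$, we have $T(\lambda_k)=T(e_k)+\cO(h)$ and
$n^2=\cA'(e_k)^{-1}+\cO(h^{1/3})$. This proves \eqref{imE}, and Theorem
\ref{main}. \qed

\begin{remark}\label{better}
The exponent $7/3$ comes only from the estimate quoted for $n^2$, which is easy
to improve. Let $q:=\lambda-V_1$. The function
$\beta:=\frac12q^{-1/2}\int_{a(\lambda)}^xq^{-1/2}dt$ extends analytically
across $a(\lambda)$ and solves $2q\beta'+q'\beta=1$. Therefore
$$
\big(\beta\,(h^2\phi'^2+q\phi^2)-h^2\beta'\phi\phi'\big)'
=\phi^2-h^2\beta''\phi\phi'.
$$
By \eqref{forb}, $\phi$ is $\cO(h)$ in $H^1(-\infty,a-2\eta)$. Integrating up
to $0$ from a point of $[a-3\eta,a-2\eta]$ where $|\phi|_h=\cO(h)$, we find
$$
\int_{-\infty}^0\phi^2dx=\frac{n^2}2\int_{a(\lambda)}^0q^{-1/2}dx+\cO(h).
$$
Adding the analogous formula on $\R_+$ gives $1=n^2\cA'(\lambda)+\cO(h)$. By
\eqref{final}, the remainder in \eqref{imE} is thus $\cO(h^{5/2}\log\frac1h)$.
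\end{remark}

\end{document}
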